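\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\let\le\leqslant
\let\ge\geqslant

\title{Square coloring planar graphs of maximum degree four by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bousquet, Deschamps, de Meyer and Pierron proved that planar graphs of maximum degree at most $4$ have distance-$2$ colorings with $12$ colors. Their proof uses discharging rules computed by linear programming, and forty reducible configurations, most of them checked by computer. We give a short proof that needs no computer and relies only on Euler's formula. After a few elementary reductions, it uses five discharging rules and three configurations, which are all reduced by the same greedy argument.
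\end{abstract}

\section{Introduction}

Discharging has been tied to computers since Appel and Haken proved the Four Color Theorem~\cite{AH}. The method turns a coloring problem into a list of local checks (see~\cite{CW}), and when the list is long it is natural to hand it to a machine. One may then ask whether the length of the list is due to the problem or to the way the charges were moved. We consider this question for a theorem whose only previous proof, to our knowledge, was both found and checked with a computer.

\paragraph{Wegner's conjecture.}
The \emph{square} $G^2$ of a graph $G$ has vertex set $V(G)$, two distinct vertices being adjacent when their distance in $G$ is at most $2$. Proper colorings of $G^2$ are called \emph{distance-$2$ colorings} of $G$, and we write $\chi_2(G)=\chi(G^2)$.

\begin{conjecture}[Wegner~\cite{Wegner}]
If $G$ is planar and has maximum degree $\Delta$, then $\chi_2(G)$ is at most $7$ for $\Delta=3$, at most $\Delta+5$ for $4\le\Delta\le7$, and at most $\lfloor 3\Delta/2\rfloor+1$ for $\Delta\ge8$.
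\end{conjecture}

The case $\Delta=3$ was settled by Thomassen~\cite{Thomassen} and by Hartke, Jahanbekam and Thomas~\cite{HJT}. Havet, van den Heuvel, McDiarmid and Reed~\cite{HHMR} proved the conjecture asymptotically, and a recent preprint of Lu and Wang~\cite{LW} proves it for all sufficiently large $\Delta$. For $\Delta=4$, where $9$ colors are conjectured to suffice, the bounds $14$ and $13$ were obtained in~\cite{CES} and~\cite{ZBZ}, and relaxations are studied in~\cite{CCL,LXZ}. The best known bound is the following.

\begin{theorem}[Bousquet, Deschamps, de Meyer and Pierron~\cite{BDMP}]\label{thm:main}
If $G$ is a planar graph of maximum degree at most $4$, then $\chi_2(G)\le12$.
\end{theorem}

In~\cite{BDMP}, the discharging rules are the solution of a linear program, and they rely on $40$ configurations. A second program reduces $28$ of these, and its output is also needed for seven of the others.

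\paragraph{Our results.}
We give a self-contained proof of Theorem~\ref{thm:main} that can be checked by hand. The main change is to describe configurations by degrees in $G^2$, which merges many patterns of faces into one. To match this, we route the charge through the vertices, so that the amount a vertex can spare bounds how far its degree in $G^2$ exceeds $12$. A vertex close to a triangle then either has charge to give, or is easy to recolor.

Several ingredients come from earlier work. The vertex deletions of Section~\ref{sec:overview} are essentially those of~\cite[Sections~3 and~5.3]{BDMP}. We also take from that paper the idea of excluding short separating cycles by permuting colors, in order to give two distant vertices the same color. Here only a local statement about such cycles is needed, and it follows from one Kempe-type exchange. The last step colors a clique joined to two non-adjacent vertices. This argument is familiar from work on the Borodin--Kostochka conjecture (see Cranston and Rabern~\cite{CR}), and its smallest case is the degree-choosability of $K_4$ minus an edge~\cite{ERT}. Everything we use from these sources is proved below.

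\section{Preliminaries}

Graphs are finite and simple. In a connected plane graph, the degree $\deg(f)$ of a face $f$ is the length of its boundary walk. A \emph{$d$-face}, \emph{$d^-$-face} or \emph{$d^+$-face} has degree equal to, at most, or at least $d$, and a \emph{$d$-vertex} has degree $d$. We write $[u,v,w]$ for a $3$-face with vertices $u,v,w$. The \emph{sides} of a cycle are the two open regions into which it cuts the plane.

We denote by $N_2(v)$ the set of vertices at distance $1$ or $2$ from $v$, and put $d_2(v)=|N_2(v)|$. A vertex $v$ is \emph{low} if $d_2(v)\le12$.

A \emph{coloring} of an induced subgraph of $G^2$ always means a proper coloring with colors from $\{1,\dots,12\}$. Given such a coloring, a color is \emph{free} at an uncolored vertex $v$ if it does not appear on $N_2(v)$. If $j$ vertices of $N_2(v)$ are uncolored, then at least $12-d_2(v)+j$ colors are free at $v$.

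\section{Overview of the proof}\label{sec:overview}

From now on, $G$ is a counterexample to Theorem~\ref{thm:main} with $|V(G)|+|E(G)|$ minimum, drawn in the plane. Clearly $G$ is connected. In this section we define the \emph{excess} of a vertex $v$, an upper bound on $d_2(v)-12$ that can be read from its surroundings, and we show that it is never negative. In Section~\ref{sec:unavoidable}, discharging shows that $G$ contains one of three configurations, each built around a $3$-face with two low vertices. In Section~\ref{sec:reducing}, we show that $G$ contains none of them.

\begin{lemma}\label{lem:low}
Let $u$ and $v$ be adjacent low vertices. Then $G^2-u$ has a coloring, $d_2(u)=12$, and every coloring of $G^2-u$ gives distinct colors to the vertices of $N_2(u)$.
\end{lemma}

\begin{proof}
By minimality, $(G-uv)^2$ has a coloring. A path of length at most $2$ that uses $uv$ has $u$ or $v$ as an end, so this coloring restricts to a coloring of $G^2-\{u,v\}$. We can extend it to $v$, since at most $11$ vertices of $N_2(v)$ are colored. No coloring of $G^2-u$ extends to $u$, so each of them uses all $12$ colors on $N_2(u)$, a set of size at most $12$.
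\end{proof}

Call a vertex $v$ \emph{removable} if $d_2(v)\le11$ and we can bring the neighbors of $v$ pairwise within distance $2$ by adding to $G-v$ a matching whose edges join consecutive neighbors of $v$. (An edge that is already present is not duplicated.) The resulting graph is planar, has maximum degree at most $4$ and is smaller than $G$. A coloring of its square is a coloring of $G^2-v$, and extends to $v$. So $G$ has no removable vertex.

A vertex of degree at most $2$ would be removable, so $G$ has minimum degree at least $3$. Hence no boundary walk backtracks, and every $5^-$-face is bounded by a cycle.

For a vertex $v$, let $t(v)$ and $q(v)$ be the numbers of $3$-faces and $4$-faces incident with $v$, and let $m(v)$ be the number of $3$-vertices adjacent to $v$.

\begin{lemma}\label{lem:count}
Every vertex $v$ satisfies $d_2(v)\le4\deg(v)-2t(v)-q(v)-m(v)$.
\end{lemma}

\begin{proof}
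There are $4\deg(v)-m(v)$ paths of length $1$ or $2$ starting at $v$, and their other ends form $N_2(v)$. We discard some of them without losing any end. For each $3$-face at $v$, we discard the two paths of length $2$ that follow its boundary, as they end at neighbors of $v$. For each $4$-face at $v$, we discard one of the two paths of length $2$ that follow its boundary, as they have the same end. A path of length $2$ follows at most one face, because its middle vertex has degree at least $3$. So these choices do not interfere.
\end{proof}

The \emph{excess} of a $4$-vertex $v$ is
\[
e(v)=4-2t(v)-q(v)-m(v),
\]
and the excess of a $3$-vertex is $0$. By Lemma~\ref{lem:count}, every vertex satisfies
\begin{equation}\label{eq:excess}
d_2(v)\le12+e(v).
\end{equation}
In particular, vertices of excess $0$ are low. We call $v$ \emph{rich} if $e(v)\ge2$. Thus a vertex $v$ that is not rich has $d_2(v)\le13$.

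\begin{lemma}\label{lem:three}
Let $v$ be a $3$-vertex. Then $t(v)=m(v)=0$ and $q(v)\le1$. If $v$ has a low neighbor, then $q(v)=0$.
\end{lemma}

\begin{proof}
If $v$ has a low neighbor, then $d_2(v)=12$ by Lemma~\ref{lem:low}, so $q(v)=m(v)=0$ by Lemma~\ref{lem:count}. As $3$-vertices are low, it follows that $m(v)=0$ in all cases.

Let $a,b,c$ be the neighbors of $v$. If $[v,a,b]$ is a $3$-face, we add $bc$ to $G-v$. If the faces at $v$ between $a$ and $b$ and between $b$ and $c$ are both $4$-faces, we add $ac$. In both cases $d_2(v)\le10$ and $v$ is removable, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nonneg}
Every vertex has non-negative excess.
\end{lemma}

\begin{proof}
Suppose that $e(v)<0$. Then $v$ is a $4$-vertex with $d_2(v)\le11$. By Lemma~\ref{lem:low} it has no low neighbor, so $m(v)=0$ and $2t(v)+q(v)\ge5$. One of the two pairs of opposite faces at $v$ contributes at least $3$ to this sum. We can therefore name the neighbors $a,b,c,d$ in cyclic order so that $[v,a,b]$ is a $3$-face and the face between $c$ and $d$ is a $4^-$-face. Adding $bc$ and $da$ to $G-v$ shows that $v$ is removable, a contradiction.
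\end{proof}

Consequently, every vertex lies on at most two $3$-faces, and every vertex of a $3$-face is a $4$-vertex of excess at most $2$.

\section{Unavoidable set of configurations}\label{sec:unavoidable}

\subsection{The configurations}

Given a $3$-face $T=[u,v,w]$, with its vertices listed in any order, we name the other neighbors of $u,v,w$ as in Figure~\ref{fig:conf}. That is, for one of the two orientations of the plane, the cyclic orders around $u$, $v$ and $w$ are
\[
(w,u_1,u_2,v),\qquad(u,v_1,v_2,w),\qquad(v,w_1,w_2,u).
\]
We do not assume that the six new names denote distinct vertices. The \emph{face across $uv$} is the face other than $T$ incident with $uv$. Its boundary walk contains $u_2,u,v,v_1$. Exchanging the roles of $u$ and $v$ exchanges $u_1$ with $v_2$, $u_2$ with $v_1$, and $w_1$ with $w_2$.

Each of our configurations consists of a $3$-face $[u,v,w]$ such that $u$ and $v$ are low and the face $f$ across $uv$ is a $4^+$-face, together with one of the following conditions.
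\begin{itemize}
\item[$C_0$:] $f$ is a $6$-face, and $u_2$ and $v_1$ are low.
\item[$C_1$:] $d_2(u_1)\le13$ and $v_1$ is low.
\item[$C_2$:] $f$ is a $5^-$-face, $d_2(u_1)\le13$, $d_2(v_1)\le13$ and $d_2(u_2)\le15$.
\end{itemize}

\begin{figure}[ht]
\centering
\tikzset{vx/.style={circle,draw,minimum size=16pt,inner sep=0pt,font=\small},
         sm/.style={circle,draw,minimum size=5pt,inner sep=0pt}}
\begin{tikzpicture}[scale=0.85]
\node[vx] (u) at (-0.6,0) {$u$};
\node[vx] (v) at (0.6,0) {$v$};
\node[vx] (w) at (0,-1) {$w$};
\node[vx] (u1) at (-1.7,-0.3) {$u_1$};
\node[vx] (u2) at (-1.1,1) {$u_2$};
\node[vx] (v1) at (1.1,1) {$v_1$};
\node[vx] (v2) at (1.7,-0.3) {$v_2$};
\node[vx] (w1) at (0.8,-1.8) {$w_1$};
\node[vx] (w2) at (-0.8,-1.8) {$w_2$};
\draw (u)--(v)--(w)--(u) (u1)--(u)--(u2) (v1)--(v)--(v2) (w1)--(w)--(w2);
\node at (0,0.8) {$f$};
\end{tikzpicture}\hfill
\begin{tikzpicture}[scale=0.85]
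\node[vx] (u) at (-0.6,0) {$12$};
\node[vx] (v) at (0.6,0) {$12$};
\node[sm] (w) at (0,-1) {};
\node[vx] (u2) at (-1.1,1) {$12$};
\node[vx] (v1) at (1.1,1) {$12$};
\node[sm] (a) at (-0.5,1.8) {};
\node[sm] (b) at (0.5,1.8) {};
\draw (u)--(v)--(w)--(u) (u)--(u2)--(a)--(b)--(v1)--(v);
\node at (0,0.9) {$6$};
\node at (0,-1.8) {$C_0$};
\end{tikzpicture}\hfill
\begin{tikzpicture}[scale=0.85]
\node[vx] (u) at (-0.6,0) {$12$};
\node[vx] (v) at (0.6,0) {$12$};
\node[sm] (w) at (0,-1) {};
\node[vx] (u1) at (-1.7,-0.3) {$13$};
\node[sm] (u2) at (-1.1,1) {};
\node[vx] (v1) at (1.1,1) {$12$};
\draw (u)--(v)--(w)--(u) (u1)--(u)--(u2) (v1)--(v);
\node at (0,0.9) {$4^+$};
\node at (0,-1.8) {$C_1$};
\end{tikzpicture}\hfill
\begin{tikzpicture}[scale=0.85]
\node[vx] (u) at (-0.6,0) {$12$};
\node[vx] (v) at (0.6,0) {$12$};
\node[sm] (w) at (0,-1) {};
\node[vx] (u1) at (-1.7,-0.3) {$13$};
\node[vx] (u2) at (-1.1,1) {$15$};
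\node[vx] (v1) at (1.1,1) {$13$};
\draw (u)--(v)--(w)--(u) (u1)--(u)--(u2) (v1)--(v);
\draw[dashed] (u2) to[bend left=45] (v1);
\node at (0,0.8) {\small $4$ or $5$};
\node at (0,-1.8) {$C_2$};
\end{tikzpicture}
\caption{The notation around a $3$-face, and the three configurations. A number in a vertex is an upper bound on its degree in $G^2$, and a number in a face is the degree of that face.}
\label{fig:conf}
\end{figure}

\begin{theorem}\label{thm:unavoidable}
The graph $G$ contains $C_0$, $C_1$ or $C_2$.
\end{theorem}

For the rest of this section, we assume that it contains none of them.

\subsection{Discharging rules}

Each vertex and each face $x$ starts with charge $5(\deg(x)-4)$. By Euler's formula, the total charge is $-40$. We apply the following rules, counting incidences with multiplicity.
\begin{itemize}
\item[\textbf{R1}] Every $5^+$-face gives $1$ to each incident vertex.
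\item[\textbf{R2}] Every $4$-vertex gives $1$ to each adjacent $3$-vertex.
\item[\textbf{R3}] Every vertex $v$ gives each incident $3$-face $1$ if $e(v)=0$, and $2$ otherwise.
\item[\textbf{R4}] If an edge with two low ends lies between a $6^+$-face and a $3$-face, then the $6^+$-face gives $1$ to the $3$-face.
\item[\textbf{R5}] Let $yu$ be an edge with $y$ rich, and suppose that $yu$ lies on a $4^-$-face or that $e(y)=4$. Then $y$ gives $\frac12$ \emph{along $yu$} to each $3$-face that contains $u$ but not $y$.
\end{itemize}

\subsection{Final charges}

\begin{lemma}\label{lem:easy}
Every vertex and every $4^+$-face ends with non-negative charge.
\end{lemma}

\begin{proof}
A $3$-vertex starts with $-5$. By Lemma~\ref{lem:three}, it receives at least $2$ by \textbf{R1} and $3$ by \textbf{R2}, and gives nothing.

After \textbf{R1} and \textbf{R2}, a $4$-vertex $v$ has charge $4-t(v)-q(v)-m(v)=e(v)+t(v)$. If $e(v)=0$, it then gives exactly $t(v)$. If $e(v)=1$, then $t(v)\le1$, and it gives $2t(v)\le1+t(v)$. Now let $v$ be rich.
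\begin{itemize}
\item If $t(v)=1$, then $e(v)=2$ and $q(v)=0$, so $v$ has charge $3$. It gives $2$ by \textbf{R3}. Rule \textbf{R5} applies only along the two edges of its $3$-face, and the other end of each lies on at most one further $3$-face. So $v$ gives at most $1$ by \textbf{R5}.
\item If $t(v)=0$ and $e(v)\in\{2,3\}$, then $v$ gives charge only along edges $vu$ of $4$-faces. For these $q(u)\ge1$, and hence $t(u)\le1$. So $v$ gives at most $4\cdot\frac12\le e(v)$.
\item If $e(v)=4$, then $t(v)=0$ and $v$ gives at most $1$ along each of its four edges.
\end{itemize}

The $4$-faces and $5$-faces end with charge $0$. A $d$-face with $d\ge7$ ends with at least $5(d-4)-2d>0$. A $6$-face has charge $4$ after \textbf{R1}. If it applied \textbf{R4} to five or more of its edges, then all its vertices would be low, and any of these edges would yield $C_0$.
\end{proof}

\begin{lemma}\label{lem:single}
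A $3$-face that shares no edge with another $3$-face ends with non-negative charge.
\end{lemma}

\begin{proof}
Let $T=[u,v,w]$ be such a face. It starts with $-5$. We first establish two facts.

\smallskip\noindent
(a) \emph{If $e(u)=0$ and $y\in\{u_1,u_2\}$, then $e(y)\le3$, and if $y$ is rich it gives $\frac12$ to $T$ along $yu$.}

It is enough to show that $y$ is a $3$-vertex or $yu$ lies on a $4^-$-face. Suppose not, with $y=u_1$ by symmetry. Then only $T$, the face across $uv$ and the vertex $u_2$ can contribute to the sum $2t(u)+q(u)+m(u)=4$. The face across $uv$ is not a $3$-face, so it must be a $4$-face, and $u_2$ must be a $3$-vertex. Since $u_2$ lies on this $4$-face and $u$ is low, this contradicts Lemma~\ref{lem:three}.

\smallskip\noindent
(b) \emph{If $e(u)=e(v)=0$, then either $T$ receives $1$ from the face across $uv$, or each of the pairs $\{u_1,v_1\}$ and $\{u_2,v_2\}$ contains a rich vertex.}

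Indeed, $u$ and $v$ are low. If the face across $uv$ is a $6^+$-face, then \textbf{R4} applies. Otherwise it has degree $4$ or $5$, and $d_2(u_2)\le15$ by (a) and~\eqref{eq:excess}. As $G$ does not contain $C_2$, one of $u_1,v_1$ is rich. Exchanging $u$ and $v$ gives the same for $u_2,v_2$.

\smallskip
We now count. If at most one vertex of $T$ has excess $0$, then $T$ receives at least $5$ by \textbf{R3}. If exactly two do, then $T$ receives $4$ by \textbf{R3}, and at least $1$ more by (a) and (b).

Finally, suppose that all three do, so that $T$ receives $3$ by \textbf{R3}. If $T$ receives $1$ from the face across one of its edges, then (a) and (b), applied to a second edge, provide a further $1$. Otherwise, by (b), any two of $u_1,v_1,w_1$ include a rich vertex, so at least two of these three are rich. The same holds for $u_2,v_2,w_2$. By (a), $T$ receives $\frac12$ along at least four edges, which is enough.
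\end{proof}

\begin{lemma}\label{lem:pair}
If two $3$-faces share an edge, then neither shares an edge with a third $3$-face, and the sum of their final charges is non-negative.
\end{lemma}

\begin{proof}
Let $T=[u,v,w]$ and $T'=[u,v,w']$ be these faces. We use the notation around $T$, so $u_2=v_1=w'$. By Lemma~\ref{lem:nonneg}, the vertices $u$ and $v$ have excess $0$ and all their other faces are $5^+$-faces. This proves the first assertion.

The paths $wuw'$ and $wvw'$ have the same end and follow no face, so we can discard one more path in the proof of Lemma~\ref{lem:count}. Thus $d_2(w)\le11+e(w)$. On the other hand, $d_2(w)\ge12$ by Lemma~\ref{lem:low}, because $u$ is low. Hence $e(w)\in\{1,2\}$ and $d_2(w)\le13$, and the same holds for $w'$. Each of $T$ and $T'$ therefore receives $4$ by \textbf{R3}, and together they need $2$ more. We find $1$ on account of $w$.

If $e(w)=2$, then $w$ gives $\frac12$ to $T'$ along each of $wu$ and $wv$.

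Suppose that $e(w)=1$, so that $w$ is low. If the face across $vw$ or across $wu$ is a $6^+$-face, it gives $1$ to $T$ by \textbf{R4}. So assume that both are $5$-faces. Consider $T$ with its vertices in the order $v,w,u$, and recall that $d_2(v_1)=d_2(w')\le13$. As $G$ does not contain $C_1$, the vertex $w_1$ is not low, and by symmetry neither is $w_2$. Thus $m(w)=0$, and $e(w)=1$ forces the face at $w$ between $w_1$ and $w_2$ to be a $4$-face. As $G$ does not contain $C_2$, we have $d_2(w_1)\ge14$ or $d_2(v_2)\ge16$. By~\eqref{eq:excess}, $w_1$ is rich or $e(v_2)=4$, so $T$ receives $\frac12$ along $w_1w$ or $v_2v$. By symmetry, it also receives $\frac12$ along $w_2w$ or $u_1u$.

The same argument finds $1$ on account of $w'$. Nothing is counted twice: charge sent to $T$ is credited to $w'$ only if it is sent along $w'u$ or $w'v$, and is then not credited to $w$. The same holds for $T'$ with $w$ and $w'$ exchanged.
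\end{proof}

By Lemmas~\ref{lem:easy}, \ref{lem:single} and~\ref{lem:pair}, the total charge is non-negative. This contradiction proves Theorem~\ref{thm:unavoidable}.

\section{Reducing configurations}\label{sec:reducing}

In each configuration we would like to give the same color to two vertices. We first check that they are far enough apart.

\subsection{Separating cycles}

\begin{lemma}\label{lem:cycle}
Let $u$ be a low vertex with a low neighbor, and let $C$ be a cycle of length at most $5$ through $u$. Then one side of $C$ contains no vertex of $N_2(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:low}, there is a coloring $\varphi$ of $G^2-u$, and it gives distinct colors to the $12$ vertices of $N_2(u)$. These include all vertices of $C-u$, and at least $8$ vertices not on $C$. Suppose that both sides of $C$ meet $N_2(u)$. Then there are at least $7$ pairs $(a,b)$ of vertices of $N_2(u)$ with $a$ inside and $b$ outside $C$. They give distinct pairs of colors $\{\varphi(a),\varphi(b)\}$, and none of these colors appears on $C$.

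Each of the at most $5$ vertices of $C$ has at most two neighbors off $C$. We can therefore choose $(a,b)$ so that no vertex of $C$ has two such neighbors colored $\varphi(a)$ and $\varphi(b)$. Exchange these two colors on all vertices inside $C$. A conflict could only arise between a vertex inside and a vertex outside $C$ that had these two colors and have a common neighbor on $C$, and we have excluded this. So we obtain a coloring of $G^2-u$ in which $a$ and $b$ have the same color, contradicting Lemma~\ref{lem:low}.
\end{proof}

\begin{lemma}\label{lem:far}
Let $[u,v,w]$ be a $3$-face such that $u$ and $v$ are low and the face $f$ across $uv$ is a $4^+$-face. Then $u_1$ and $v_1$ are at distance at least $3$. If $f$ is a $6$-face, then so are $u_2$ and $v_1$.
\end{lemma}

\begin{proof}
Every triangle through $u$ bounds a face. Otherwise, since $G$ is connected, each of its sides would contain a neighbor of the triangle, hence a vertex of $N_2(u)$, contrary to Lemma~\ref{lem:cycle}. The same holds for $v$. So two adjacent neighbors of $u$, or of $v$, are consecutive and have a $3$-face between them. It follows that $v_1$ is adjacent to neither $u$ nor $w$, and that $v$ is adjacent to neither $u_1$ nor $u_2$.

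Suppose that $y\in\{u_1,u_2\}$ is within distance $2$ of $v_1$. We must show that $y=u_2$ and $\deg(f)\ne6$. By the above, $y\ne v_1$, and a shortest path from $y$ to $v_1$ avoids $u$, $v$ and $w$. Together with $yuvv_1$, it forms a cycle $C$ of length $4$ or $5$ that avoids $w$. If $C$ has length $5$, call its fifth vertex $p$.

The cycle $C$ has no chord. Indeed, the only candidates left are $up$ and $vp$. If $up$ were an edge, then among the at most $16$ paths of length $1$ or $2$ from $u$ we could discard $uvw$, $uwv$, $uyp$, $upy$ and $upv_1$. This would give $d_2(u)\le11$, contrary to Lemma~\ref{lem:low}. In the same way, the edge $vp$ would give $d_2(v)\le11$.

Let $R$ be the side of $C$ that does not contain $w$, so that $f\subseteq R$. Since $w\in N_2(u)\cap N_2(v)$, Lemma~\ref{lem:cycle} shows that $R$ contains no vertex of $N_2(u)\cup N_2(v)$. As $C$ has no chord, no edge at $y$, $u$, $v$ or $v_1$ enters $R$. The boundary of $f$ thus follows $C$ through these four vertices, and $y=u_2$. If $C$ has length $4$, it is the boundary of $f$. Otherwise the boundary walk of $f$ contains $p,y,u,v,v_1,p$, and it cannot have length $6$ because $G$ has no loop.
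\end{proof}

\subsection{Extending the coloring}

\begin{lemma}\label{lem:reducible}
The graph $G$ contains none of $C_0$, $C_1$ and $C_2$.
\end{lemma}

\begin{proof}
Suppose that $G$ contains $C_k$. Let $y=u_2$ if $k=0$ and $y=u_1$ otherwise, and let $z=v_1$. By Lemma~\ref{lem:far}, $y$ and $z$ are not adjacent in $G^2$. Put $x_1=w$, $x_2=u_2$ and
\[
K=\{u,v\}\cup\{x_i:1\le i\le k\}.
\]
The set $K\cup\{y\}$ consists of $u$ and some of its neighbors, so it is a clique of $G^2$. So is $K\cup\{z\}$, because $u,w,z$ are neighbors of $v$ and, when $k=2$, the vertices $u_2$ and $z$ are distinct and lie on the $5^-$-face $f$. Since $e(w)\le2$, the definition of $C_k$ gives
\[
d_2(x_i)\le13+i\quad(1\le i\le k),\qquad d_2(y),\,d_2(z)\le13,\qquad d_2(y)+d_2(z)\le24+k.
\]

Take a coloring of $G^2-u$, which exists by Lemma~\ref{lem:low}, and uncolor $K\cup\{y,z\}$. In $G^2$, each vertex of $K$ has $k+3$ uncolored neighbors, while $y$ and $z$ have $k+2$ each. Hence:
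\begin{itemize}
\item $u$ and $v$ have at least $k+3$ free colors each;
\item $x_i$ has at least $k+2-i$ free colors;
\item $y$ and $z$ have at least $k+1$ free colors each, and these two numbers add up to at least $k+4$.
\end{itemize}

Fix a set $A$ of $k+3$ colors free at $u$. If some color is free at both $y$ and $z$, give it to both. Otherwise one of them has a free color outside $A$, and we give it this color. In either case only one color has been used so far.

We finish greedily. First color $x_k,\dots,x_1$ in this order. This is possible because $x_i$ has lost at most $k+1-i$ free colors when its turn comes. If one of $y,z$ is still uncolored, it has lost at most $k$ free colors, namely those of the $x_i$, and we color it. Next we color $v$, which has lost at most $k+2$ free colors. Among the $k+3$ vertices just colored, two share a color or one has a color outside $A$. So some color of $A$ is still free at $u$, and we obtain a coloring of $G^2$, a contradiction.
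\end{proof}

Lemma~\ref{lem:reducible} contradicts Theorem~\ref{thm:unavoidable}. Thus $G$ does not exist, and Theorem~\ref{thm:main} is proved.

\section{Further work}

The authors of~\cite{BDMP} ask whether Theorem~\ref{thm:main} extends to list coloring. Our proof does not answer this, but it narrows the difficulty. Colors are permuted only in Lemma~\ref{lem:cycle}, which serves only to prove Lemma~\ref{lem:far}. It would therefore be enough to reduce $C_0$, $C_1$ and $C_2$ in the list setting when $y$ and $z$ are within distance $2$.

Going down to $11$ colors seems to need a further idea. Our rules start from the fact that no vertex has negative excess. With $11$ colors, the deletions of Section~\ref{sec:overview} no longer exclude vertices of excess $-1$, and these would have to receive charge as well.

\end{document}
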